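\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega^\eps}
\newcommand{\ue}{u^\eps}
\newcommand{\pe}{p^\eps}
\newcommand{\ueff}{u^{\mathrm{eff}}}
\newcommand{\peff}{p^{\mathrm{eff}}}
\newcommand{\pD}{\tilde p^{\mathrm{eff}}}
\newcommand{\ua}{u^{\mathrm{app}}}
\newcommand{\pa}{p^{\mathrm{app}}}
\newcommand{\Cbl}{C^{\mathrm{bl}}}
\newcommand{\Cblo}{C^{\mathrm{bl}}_\omega}
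\newcommand{\hb}{\hat\beta}
\newcommand{\ho}{\hat\omega}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nx}[2]{\lVert#1\rVert_{#2}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Beavers-Joseph-Saffman boundary condition
for curved interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A viscous fluid that flows over a periodic porous bed slips along the
interface, and its effective pressure jumps there. For curved interfaces,
Dobbersch\"utz derived these laws with error estimates by means of a hierarchy
of boundary layers, counterflows and divergence correctors. We give a short and
self-contained proof. It consists of one energy estimate, and it uses only the
boundary layer and the cell problem that define the effective coefficients. The
approximate velocity is not solenoidal. Its divergence is controlled by
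comparing mean pressures along columns of cells. Two of the conclusions are
sharpened, and a misprint in the pressure estimate on the interface is
corrected.
\end{abstract}

\tableofcontents

\section{Introduction}

Slow viscous flow through a periodic array of obstacles is described on the
large scale by Darcy's law; the first proof is Tartar's appendix to \cite{SP}.
If the porous medium borders on a free fluid, Darcy's law must be coupled to the
Stokes equations, and conservation of mass supplies only one of the required
conditions. Beavers and Joseph \cite{BJ} found another one experimentally. In
the form given to it by Saffman \cite{Saf}, it reads
\[
 v_F\cdot\tau=\alpha^{-1}\sqrt{k}\;\p_\nu v_F\cdot\tau+O(k).
\]
Here $v_F$ is the velocity of the free fluid, $k$ the permeability, $\alpha$ the
slip coefficient, and $\tau,\nu$ are the tangent and the normal of the interface.

J\"ager and Mikeli\'c obtained this law by homogenization \cite{JM00}, building
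on their theory of boundary layers \cite{JM96}. Marciniak-Czochra and Mikeli\'c
\cite{MCM} admitted a general volume force and justified a jump of the effective
pressure. Other flow regimes and conditions of higher order are studied in
\cite{CGMM15,ER21,ER25}. These works concern planar interfaces. Dobbersch\"utz
\cite{Dob,DobS} extended the results of \cite{MCM} to a curved interface, which
is produced by bending a flat periodic configuration.

The proof in \cite{Dob} is long. On top of the functions that define the
effective model, it introduces two boundary layers, five counterflows and nine
divergence correctors. With Tartar's restriction operator these give an energy
error of order $\eps$, the size of the pores. The theory of very weak solutions
is then needed in the free fluid, and two-scale compactness in the porous medium.

In this work we prove the main results, Theorems~3.1--3.3 of \cite{Dob} (with
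one misprint corrected, see Remark~\ref{rem:misprint}), without any of these
devices. There are three reasons why they can be dropped.
\begin{itemize}
\item A bounded force confined to a layer of width $\eps$ around the interface
has dual norm $O(\eps^{3/2})$, because test functions vanish on the nearby
obstacles. So one boundary layer suffices.
\item If the Darcy cell solution is included from the start, with a plain
cut-off, the whole residual has order $\eps^{3/2}$. An energy error of this order
already contains both the $L^2$ estimate in the free fluid and Darcy's law.
\item The divergence of the approximation need not be corrected. The mean
pressure error in the $j$-th row of cells is bounded with a weight $j^{1/2}$, and
the cell means of the divergence are summable against this weight.
\end{itemize}

The ingredients have a history. Each term of our approximation is known: the
boundary layer comes from \cite{JM96,JM00,Dob}, and cell solutions enter the
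interface expansions of \cite{JM96,CGMM15,ER21}. The closest argument is that of
\cite{MCM}, where a non-solenoidal approximation is combined with a pressure
estimate; it reaches the energy error $\eps$ in the planar case and continues
with very weak solutions. Comparing mean pressures in adjacent cells is a device
that \cite{JM96} and \cite{Dob} use in the boundary layer strip. We apply it to
the $\eps$-problem itself. Exponential decay is proved by the classical
Saint-Venant argument, as in \cite{JM96} and \cite[Chapter~VI]{Gal}. For a
completely perforated domain, the rate $\eps^{1/2}$ in Darcy's law is due to Shen
\cite{Shen}; see also \cite{Loz}. None of these homogenization results is used
below. We rely only on textbook facts, the main ones being stated in
Appendix~\ref{app:tools}.

\section{The Problem on the Microscale}

\subsection{The Flow in Flattened Coordinates}

Let $L,K,h>0$ and $\T=\R/L\Z$, so that periodicity in $x_1$ is built into the sets
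\[
 \Om=\T\times(-K,h),\quad \Om_1=\T\times(0,h),\quad
 \Om_2=\T\times(-K,0),\quad \Sigma=\T\times\{0\}.
\]
Fix $g\in C^\infty(\T)$ and a force $f\in C^\infty(\overline\Om)^2$. The physical
domain is the image of $\Om$ under $\psi(x)=(x_1,x_2+g(x_1))$. We write
\[
 F=\begin{pmatrix}1&0\\ g'(x_1)&1\end{pmatrix},\qquad
 N=F^{-T}e_2=\begin{pmatrix}-g'(x_1)\\1\end{pmatrix},\qquad
 D=F^{-T}\nabla=e_1\p_1+N\p_2 .
\]
Thus $D$ is the physical gradient, and $N$ is normal to the curved interface. The
two components of $D$ commute and are formally skew-adjoint. The physical
divergence, Laplacian and conormal derivative are
\[
 D\cdot u=\dv(F^{-1}u),\qquad \Lap=D\cdot D=\dv(F^{-1}F^{-T}\nabla\,\cdot\,),
 \qquad \p_N=N\cdot D .
\]
For a function $\varphi(x,y)$ we put $D_x=F^{-T}(x_1)\nabla_x$,
$D_y=F^{-T}(x_1)\nabla_y$, $\Lap_y=D_y\cdot D_y$, and
$\varphi_\eps(x)=\varphi(x,x/\eps)$. The chain rule reads
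\begin{equation}\label{eq:chain}
 D\varphi_\eps=(\eps^{-1}D_y\varphi+D_x\varphi)_\eps .
\end{equation}
The Heaviside function is denoted by $H$, and $[\,\cdot\,]$ is the upper minus the
lower trace on a horizontal line.

\subsection{The $\eps$-periodic Problem}

Let $Y=(0,1)^2$. The inclusion $Y_S$ is a nonempty smooth open set with
$\overline{Y_S}\subset Y$, and the fluid part $Y^*=Y\setminus\overline{Y_S}$ is
connected. Let $L/\eps\in\N$ and $\eps\le\min\{1,h,K/3\}$. The fluid domain $\Oe$
is obtained from $\Om$ by removing the sets $\eps(\overline{Y_S}+k)$ with
$k\in\Z^2$, $k_2<0$. Put $W^\eps=H^1_0(\Oe)^2$ and
\[
 \B(u,p;\phi)=\int_{\Oe}\bigl(Du:D\phi-p\,D\cdot\phi\bigr)\ud x .
\]
Let $(\ue,\pe)\in W^\eps\times L^2(\Oe)$ solve the Stokes problem
\begin{equation}\label{eq:micro}
 \B(\ue,\pe;\phi)=\int_{\Oe}f\cdot\phi\ud x\quad\forall\phi\in W^\eps,\qquad
 D\cdot\ue=0,\qquad \int_{\Om_1}\pe\ud x=0 .
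\end{equation}
A solution exists by the Lax-Milgram lemma and (A1) whenever $\Oe$ is a Lipschitz
set, in particular if the bottom wall misses the inclusions.

Let $n=\lfloor K/\eps\rfloor$. For $0\le j\le n$, the row
$R_j=\T\times(-j\eps,-(j-1)\eps)$ consists of $L/\eps$ cells $Q_{ij}$ of the
$\eps$-grid, where $i$ labels the column. Their fluid parts are denoted by
$Q^*_{ij}$. The row $R_0$ lies in $\Om_1$. We set
$\Om_2^*=\bigcup_{i}\bigcup_{j\ge1}Q^*_{ij}$.

Velocities are extended by zero. Inside the inclusion of $Q_{ij}$, the pressure
$\pe$ is defined to be its mean over $Q^*_{ij}$, as in \cite{LA}. In the usual
case $K/\eps\in\N$, this defines $\pe$ on all of $\Om_2$. Otherwise a strip of
height less than $\eps$ remains below $R_n$, in which the wall may enclose
pockets with undetermined pressure. When we speak of $\pe$ as an element of
$L^2(\Om_2)$, we give it in this strip its mean over the cell $Q^*_{in}$ directly
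above. Constants $C$, and those implied by $O(\cdot)$, are independent of $\eps$.

\section{The effective behavior near the curved interface}

We recall the effective model of \cite{Dob}. Let $(u^0,\pi^0)$ be the smooth
solution of
\[
 -\Lap u^0+D\pi^0=f,\quad D\cdot u^0=0\ \text{ in }\Om_1,\qquad
 u^0=0\ \text{ on }\p\Om_1,\qquad \int_{\Om_1}\pi^0\ud x=0 .
\]
Let $Z$ be the cylinder $(\R/\Z)\times\R$ without the sets $\overline{Y_S}-ke_2$,
$k\ge1$, and let $S=\{y_2=0\}$. The boundary layer $(\beta,\omega)(x_1,y)$ is the
variational solution of
\begin{equation}\label{eq:bl}
\begin{gathered}
 -\Lap_y\beta+D_y\omega=0,\quad D_y\cdot\beta=0\ \text{ in }Z\setminus S,\qquad
 \beta=0\ \text{ on }\p Z,\qquad \nabla_y\beta\in L^2(Z),\\
 [\beta]=0,\quad [(N\cdot D_y)\beta-\omega N]=\p_Nu^0(x_1,0)\ \text{ on }S,
\end{gathered}
\end{equation}
normalized by $\omega\to0$ as $y_2\to-\infty$. Define
\begin{gather*}
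 \Cbl(x_1)=\int_0^1\beta(x_1,y_1,+0)\ud y_1,\qquad
 \Cblo(x_1)=\int_0^1\omega(x_1,y_1,+0)\ud y_1,\\
 \hb=\beta-H(y_2)\Cbl,\qquad \ho=\omega-H(y_2)\Cblo .
\end{gather*}
We show in Proposition~\ref{prop:bl} that $\Cbl$ and $\Cblo$ are smooth, that
$\Cbl\cdot N=0$, and that for some $\gamma>0$
\begin{equation}\label{eq:decay}
 |\p^\alpha_{x_1,y}\hb|+|\p^\alpha_{x_1,y}\ho|\le C_\alpha e^{-\gamma|y_2|}
 \quad\text{on }\T\times(Z\setminus S),\ \text{for every multi-index }\alpha .
\end{equation}
The cell solutions $(w^j,\pi^j)(x_1,y)$, $j=1,2$, are $Y$-periodic and satisfy
\begin{equation}\label{eq:cell}
 -\Lap_yw^j+D_y\pi^j=e_j,\quad D_y\cdot w^j=0\ \text{ in }Y^*,\qquad
 w^j=0\ \text{ on }\overline{Y_S},\qquad\int_{Y^*}\pi^j\ud y=0 .
\end{equation}
They are smooth in the fluid part, and the permeability
$A_{ji}(x_1)=\int_Yw^j_i\ud y$ is symmetric and positive definite
(Proposition~\ref{prop:cell}).

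The effective free flow is given by
\begin{equation}\label{eq:eff1}
\begin{gathered}
 -\Lap\ueff+D\peff=f,\quad D\cdot\ueff=0\ \text{ in }\Om_1,\qquad
 \int_{\Om_1}\peff\ud x=0,\\
 \ueff=0\ \text{ on }\{x_2=h\},\qquad \ueff=-\eps\Cbl\ \text{ on }\Sigma .
\end{gathered}
\end{equation}
The Darcy pressure $\pD$ and the Darcy velocity $v=A(f-D\pD)$ are given by
\begin{equation}\label{eq:eff2}
 D\cdot v=0\ \text{ in }\Om_2,\qquad v\cdot N=0\ \text{ on }\{x_2=-K\},\qquad
 \pD=\peff+\Cblo\ \text{ on }\Sigma .
\end{equation}
Problem \eqref{eq:eff1} is solvable because $\Cbl\cdot N=0$, and \eqref{eq:eff2} is
a uniformly elliptic problem for $\pD$. Both solutions are smooth up to the
boundary and depend affinely on $\eps$. Hence all their derivatives are bounded
uniformly in $\eps$, and $\nabla(\ueff-u^0)=O(\eps)$. The mass flow rates are
$M^\eps=\int_{\Om_1}\ue\cdot Fe_1\ud x$ and
$M^{\mathrm{eff}}=\int_{\Om_1}\ueff\cdot Fe_1\ud x$.

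\begin{thm}\label{thm:free}
In the free fluid,
\begin{gather*}
 \nx{\ue-\ueff}{L^2(\Om_1)}+|M^\eps-M^{\mathrm{eff}}|\le C\eps^{3/2},\\
 \nx{\ue-\ueff}{H^{1/2}(\Om_1)}+\nx{\pe-\peff}{L^1(\Om_1)}
 +\nx{\nabla(\ue-\ueff)}{L^1(\Om_1)}\le C\eps,\\
 \nx{x_2^{1/2}\nabla(\ue-\ueff)}{L^2(\Om_1)}
 +\nx{x_2^{1/2}(\pe-\peff)}{L^2(\Om_1)}\le C\eps .
\end{gather*}
\end{thm}

\begin{thm}\label{thm:porous}
In the porous medium, for every $\delta>0$,
\begin{gather}
 \eps^{-2}\ue-A(f-D\pD)\rightharpoonup0\quad\text{in }L^2(\T\times(-K,-\delta)),
 \label{eq:darcy}\\
 \nx{\pe-\pD}{L^2(\Om_2)}\le C\eps^{1/2},\label{eq:ppor}\\
 \nx{\pe-\peff}{H^{-1/2}(\Sigma)}=\nx{\pe+\Cblo-\pD}{H^{-1/2}(\Sigma)}
 \le C\eps^{1/2}.\label{eq:ptrace}
\end{gather}
\end{thm}

\begin{thm}\label{thm:sigma}
On the interface,
\[
 \eps^{-1}(\ue-\ueff)\rightharpoonup0\quad\text{in }L^2(\Sigma),\qquad
 \nx{\ue-\ueff}{H^{-1/2}(\Sigma)}\le C\eps^{3/2}.
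\]
\end{thm}

Thus the free fluid slips tangentially with velocity $-\eps\Cbl$, the porous flow
obeys Darcy's law, and the two effective pressures differ on $\Sigma$ by $\Cblo$.
The theorems are numbered as in \cite{Dob}. Two statements are stronger than
there: \eqref{eq:ppor} replaces weak convergence, and the exponent $3/2$ in
Theorem~\ref{thm:sigma} replaces $4/3$.

\begin{rem}\label{rem:misprint}
In \cite[Theorem~3.2]{Dob}, estimate \eqref{eq:ptrace} is printed with $\pe-\pD$
in place of $\pe-\peff$. Since $\Cblo$ does not depend on $\eps$,
\eqref{eq:ptrace} shows that the printed inequality holds if and only if
$\Cblo\equiv0$, that is, if there is no pressure jump. Computations do show a jump
for asymmetric inclusions \cite{JMN,CGMM13}. We regard the tilde as a misprint:
the argument in \cite[Section~4.4]{Dob} estimates $\pe-\pi^0$, where
$\pi^0=\peff+O(\eps)$, and the planar theorem in \cite{MCM} has the form
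\eqref{eq:ptrace}.
\end{rem}

\section{Derivation of the interface laws}

We write down an approximate solution and estimate its residual and its
divergence. One energy estimate then gives all three theorems. Put
$\rho(x)=e^{-\gamma|x_2|/\eps}$, so that
\begin{equation}\label{eq:rho}
 \nx{\rho}{L^2(\Om)}\le C\eps^{1/2},\qquad
 \nx{\rho}{L^1(\Om)}+\nx{|x_2|^{1/2}\rho}{L^2(\Om)}\le C\eps .
\end{equation}
The symbol $\|\cdot\|$ denotes the norm of $L^2(\Oe)$.

\subsection{Approximation of the velocity and the pressure}

For $x\in\overline{\Om_2}$ let
$(w,\pi)(x,y)=\sum_{j=1}^2(f-D\pD)_j(x)\,(w^j,\pi^j)(x_1,y)$. Then
\begin{equation}\label{eq:w}
 -\Lap_yw+D_y\pi=f-D\pD,\quad D_y\cdot w=0\ \text{ in }Y^*,\qquad
 \int_Yw\ud y=v .
\end{equation}
Since $D\cdot v=0$ and $\p_{y_1}w_1+\p_{y_2}(N\cdot w)=0$ in all of $Y$, we also have
\begin{equation}\label{eq:wmean}
 \int_YD_x\cdot w\ud y=0,\qquad
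 \int_0^1N\cdot w\ud y_1=N\cdot v\quad\text{for every }y_2 .
\end{equation}

We need two cut-off functions of $x_2$. The first, $\theta\in C_c^\infty(-K/2,h)$,
is independent of $\eps$ and equals $1$ near $0$. The second,
$\eta\in C_c^\infty(-n\eps,0)$, equals $1$ on the rows $R_2,\dots,R_{n-1}$ and
satisfies $|\eta|+\eps|\eta'|+\eps^2|\eta''|\le C$. With $H=H(x_2)$, define
\begin{equation}\label{eq:ansatz}
\boxed{\;
\begin{aligned}
 \ua&=H\ueff-\eps\theta\hb_\eps+\eps^2\eta w_\eps,\\
 \pa&=H\peff+(1-H)\pD-\theta\ho_\eps+\eps\eta\pi_\eps .
\end{aligned}\;}
\end{equation}
Both traces of $\ua$ on $\Sigma$ equal $-\eps\beta_\eps$, and $\ua$ vanishes on the
walls and on the inclusions. Therefore $\ua\in W^\eps$.

\begin{lem}\label{lem:poincare}
Every $\phi\in W^\eps$ satisfies
\[
 \nx{\phi}{L^2(\Om_2)}\le C\eps\|\nabla\phi\|,\qquad
 \nx{\phi}{L^2(\Sigma)}\le C\eps^{1/2}\|\nabla\phi\|,\qquad
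 \int_{\Om_1}\rho|\phi|\ud x\le C\eps^{3/2}\|\nabla\phi\| .
\]
\end{lem}

\begin{proof}
Extended by zero, $\phi$ vanishes on the inclusion of every grid cell $Q$ below
$\Sigma$. The Poincar\'e and trace inequalities give, after scaling,
$\nx{\phi}{L^2(Q)}+\eps^{1/2}\nx{\phi}{L^2(\p Q)}\le C\eps\nx{\nabla\phi}{L^2(Q)}$.
Squaring and summing yields the first two bounds. Integration in $x_2$ then gives
$\nx{\phi(\cdot,t)}{L^2(\T)}\le C(\eps^{1/2}+t^{1/2})\|\nabla\phi\|$ for $t>0$.
Multiply by $e^{-\gamma t/\eps}$ and integrate over $t$.
\end{proof}

\begin{lem}\label{lem:residual}
For all $\phi\in W^\eps$,
\[
 \Bigl|\B(\ua,\pa;\phi)-\int_{\Oe}f\cdot\phi\ud x\Bigr|
 \le C\eps^{3/2}\|\nabla\phi\| .
\]
\end{lem}

\begin{proof}
Integrate by parts on each side of $\Sigma$. The expression to be estimated
becomes $\int_{\Oe}r\cdot\phi\ud x-\int_\Sigma J\cdot\phi\ud x_1$, where
\[
 r=-\Lap\ua+D\pa-f\ \text{ in }\Oe\setminus\Sigma,\qquad
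 J=[\p_N\ua-\pa N]\ \text{ on }\Sigma .
\]
By \eqref{eq:chain}, \eqref{eq:bl} and \eqref{eq:decay}, the boundary layer terms
of \eqref{eq:ansatz} contribute to $r$ the amount
\[
 \eps^{-1}\theta\,(\Lap_y\hb-D_y\ho)_\eps+O(\rho)=O(\rho).
\]
With \eqref{eq:eff1} this gives $r=O(\rho)$ in $\Om_1$. By \eqref{eq:w}, the cell
terms contribute $\eta(f-D\pD)+O(\eps+\eps|\eta'|+\eps^2|\eta''|)$. So
$r=O(\rho+\eps)$ in the rows $R_2,\dots,R_{n-1}$, and $r=O(1)$ in the rest of
$\Om_2\cap\Oe$, whose area is at most $3L\eps$. Hence
$\nx{r}{L^2(\Om_2\cap\Oe)}\le C\eps^{1/2}$.

Near $\Sigma$ we have $\theta=1$ and $\eta=0$. The interface conditions in
\eqref{eq:bl} and \eqref{eq:eff2} give
\begin{align*}
 J&=\p_N\ueff-[(N\cdot D_y)\beta-\omega N]_\eps+(\pD-\peff-\Cblo)N+O(\eps)\\
  &=\p_N(\ueff-u^0)+O(\eps)=O(\eps).
\end{align*}
Now apply the three inequalities of Lemma~\ref{lem:poincare}.
\end{proof}

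\subsection{Control of the divergence}

For an open set $B$ and $q\in L^2(B)$ let
\begin{equation}\label{eq:mu}
 \mu_B(q)=\sup\Bigl\{\int_Bq\dv\phi\ud x\ :\ \phi\in H^1_0(B)^2,\
 \nx{\nabla\phi}{L^2(B)}\le1\Bigr\}.
\end{equation}
In this subsection, $q\in L^2(\Oe)$ satisfies $\int_{\Om_1}q\ud x=0$. We write
$\mu=\mu_{\Oe}(q)$, and $q_{ij}$ is the mean of $q$ over $Q^*_{ij}$.

\begin{lem}\label{lem:pressure}
We have
\begin{gather}
 \nx{q}{L^2(\Om_1)}^2+\sum_i\sum_{j=1}^n\nx{q-q_{ij}}{L^2(Q^*_{ij})}^2\le C\mu^2,
 \label{eq:osc}\\
 \eps^2\sum_iq_{ij}^2\le Cj\mu^2\qquad(1\le j\le n).\label{eq:rows}
\end{gather}
In particular, $\nx{q}{L^2(\Om_2^*)}\le C\mu/\eps$.
\end{lem}

\begin{proof}
The bound in $\Om_1$ is the Ne\v{c}as inequality (A1). For $1\le j\le n$, let
$B_{ij}$ consist of $Q^*_{ij}$, the cell $Q^*_{i,j-1}$ above it, and their common
side. Put $\mu_{ij}=\mu_{B_{ij}}(q)$. Each $B_{ij}$ is a scaled copy of one of two
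fixed Lipschitz domains. So (A1) gives a number $c$ with
$\nx{q-c}{L^2(B_{ij})}\le C\mu_{ij}$. Comparing both cell means with $c$, we obtain
\begin{equation}\label{eq:local}
 \nx{q-q_{ij}}{L^2(Q^*_{ij})}+\eps|q_{ij}-q_{i,j-1}|\le C\mu_{ij}.
\end{equation}
Let $\phi_{ij}$ attain the supremum that defines $\mu_{ij}$. The sets $B_{ij}$ with
$j$ of one parity are disjoint. Using $\sum\mu_{ij}\phi_{ij}$, summed over such a
family, as a test function gives $\sum\mu_{ij}^2\le\mu\,(\sum\mu_{ij}^2)^{1/2}$.
Hence $\sum_{i,j}\mu_{ij}^2\le2\mu^2$, which proves \eqref{eq:osc}.

Next, add \eqref{eq:local} along the $i$-th column:
\[
 \eps|q_{ij}|\le\nx{q}{L^2(Q_{i0})}+C\sum_{k=1}^j\mu_{ik}
 \le\nx{q}{L^2(Q_{i0})}+Cj^{1/2}\Bigl(\sum_{k=1}^n\mu_{ik}^2\Bigr)^{1/2}.
\]
Squaring and summing over $i$ gives \eqref{eq:rows}. The last assertion follows by
summing over $j\le n\le K/\eps$.
\end{proof}

\begin{lem}\label{lem:div}
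The divergence $G=D\cdot\ua$ satisfies
$\bigl|\int_{\Oe}qG\ud x\bigr|\le C\eps^{3/2}\mu$.
\end{lem}

\begin{proof}
Since $D\cdot\ueff$, $D_y\cdot\hb$ and $D_y\cdot w$ vanish,
\begin{equation}\label{eq:G}
 G=-\eps\bigl(D_x\cdot(\theta\hb)\bigr)_\eps+\eps^2\eta\,(D_x\cdot w)_\eps
   +\eps^2\eta'\,N\cdot w_\eps .
\end{equation}
The first term is $O(\eps\rho)$ and the second is $O(\eps^2)$. The third is
$O(\eps)$ and is supported in $R_1\cup R_n$. Thus $\|G\|\le C\eps^{3/2}$, and $G=0$
below $R_n$.

We claim that the numbers $G_{ij}=\eps^{-2}\int_{Q^*_{ij}}G\ud x$ satisfy
\begin{equation}\label{eq:Gmean}
 |G_{ij}|\le C\lambda_j,\qquad
 \lambda_j=\eps e^{-\gamma j}+\eps^3+\eps^2\delta_{jn}\qquad(1\le j\le n).
\end{equation}
This is clear for $j=1$, and for the first term of \eqref{eq:G} in every row. If
$1<j<n$, then $\eta=1$. Freezing the slow variable in the second term costs
$O(\eps^3)$, and the frozen term has mean zero by \eqref{eq:wmean}. If $j=n$, the
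second term is $O(\eps^2)$. In the third term we freeze the slow variable of
$N\cdot w$ at a nearest point of the wall $\{x_2=-K\}$, which costs $O(\eps^2)$.
The frozen term has integral zero over each horizontal section of the cell, by
\eqref{eq:wmean} and because $N\cdot v=0$ on the wall. This proves
\eqref{eq:Gmean}.

Now split
\[
 \int_{\Oe}qG=\int_{\Om_1}qG+\sum_i\sum_{j=1}^n\int_{Q^*_{ij}}(q-q_{ij})G
 +\eps^2\sum_i\sum_{j=1}^nq_{ij}G_{ij}.
\]
By \eqref{eq:osc}, the first two terms are at most $C\mu\|G\|\le C\eps^{3/2}\mu$.
There are $L/\eps$ cells in a row, so \eqref{eq:rows} and \eqref{eq:Gmean} bound
the last term by
\[
 C\eps^{1/2}\mu\sum_{j=1}^nj^{1/2}\lambda_j
 \le C\eps^{1/2}\mu\,\bigl(\eps+\eps^3n^{3/2}+\eps^2n^{1/2}\bigr)
 \le C\eps^{3/2}\mu .\qedhere
\]
\end{proof}

\subsection{The Estimate for the Corrected Velocity and Pressure}

Let $U=\ue-\ua$ and $P=\pe-\pa-c^\eps$, where the constant $c^\eps$ is chosen so
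that $\int_{\Om_1}P\ud x=0$. Both $\pe$ and $\peff$ have mean zero in $\Om_1$, so
$|c^\eps|\le C\nx{\rho}{L^1(\Om)}\le C\eps$.

\begin{prop}\label{prop:main}
The errors satisfy
\[
 \nx{U}{H^1(\Om)}+\nx{P}{L^2(\Om_1)}
 +\eps^{-1/2}\nx{U}{L^2(\Sigma)}+\eps^{-1}\nx{U}{L^2(\Om_2)}
 +\eps\nx{P}{L^2(\Om_2^*)}\le C\eps^{3/2}.
\]
\end{prop}

\begin{proof}
A constant pressure does not contribute to $\B$. So \eqref{eq:micro} and
Lemma~\ref{lem:residual} give
\begin{equation}\label{eq:error}
 |\B(U,P;\phi)|\le C\eps^{3/2}\|\nabla\phi\|\qquad\forall\phi\in W^\eps .
\end{equation}
Replace $\phi$ by $F\phi$. We have $D\cdot(F\phi)=\dv\phi$, and
$\|\nabla(F\phi)\|\le C\|\nabla\phi\|$ by the Poincar\'e inequality in $\Om$.
Therefore
\[
 \mu:=\mu_{\Oe}(P)\le C\bigl(\|\nabla U\|+\eps^{3/2}\bigr).
\]
Now take $\phi=U$ in \eqref{eq:error}. Since $D\cdot U=-G$, Lemma~\ref{lem:div}
yields
\[
 \|\nabla U\|^2\le C\|DU\|^2\le C\eps^{3/2}\bigl(\|\nabla U\|+\mu\bigr)
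 \le C\eps^{3/2}\|\nabla U\|+C\eps^3 .
\]
Hence $\|\nabla U\|+\mu\le C\eps^{3/2}$. The Poincar\'e inequality in $\Om$ and
Lemmas~\ref{lem:poincare} and~\ref{lem:pressure} give the stated bounds.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:free}--\ref{thm:sigma}}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
In $\Om_1$ put
\[
 e=\ue-\ueff=U-\eps\theta\hb_\eps,\qquad q=\pe-\peff=P+c^\eps-\theta\ho_\eps .
\]
By \eqref{eq:decay},
\[
 |e|\le|U|+C\eps\rho,\qquad |\nabla e|+|q|\le|\nabla U|+|P|+C(\eps+\rho).
\]
The $L^2$, $L^1$ and weighted estimates now follow from
Proposition~\ref{prop:main} and \eqref{eq:rho}. So does
\begin{equation}\label{eq:half}
 \nx{e}{H^1(\Om_1)}+\nx{q}{L^2(\Om_1)}\le C\eps^{1/2}.
\end{equation}
Finally, $|M^\eps-M^{\mathrm{eff}}|\le C\nx{e}{L^2(\Om_1)}$, and interpolation gives
$\nx{e}{H^{1/2}(\Om_1)}\le C\eps^{3/4}\eps^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:porous}]
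In $\Om_2$ we have
\[
 \eps^{-2}\ue-w_\eps=\eps^{-2}U-\eps^{-1}\theta\hb_\eps-(1-\eta)w_\eps .
\]
On $\T\times(-K,-\delta)$, the $L^2$ norm of the right-hand side is at most
$C(\eps^{1/2}+\eps^{-1}e^{-\gamma\delta/\eps})$. The function $w_\eps-v$ is bounded
and has mean $O(\eps)$ on each cell by \eqref{eq:w}, so it tends weakly to zero.
This proves \eqref{eq:darcy}.

In $\Om_2^*$ we have $\pe-\pD=P+c^\eps-\theta\ho_\eps+\eps\eta\pi_\eps$, which has
norm $O(\eps^{1/2})$ in $L^2(\Om_2^*)$. At almost every other point of $\Om_2$,
$\pe$ is the mean over a nearby $Q^*_{ij}$, so that
$|\pe-\pD|\le C\eps^{-1}\nx{\pe-\pD}{L^2(Q^*_{ij})}+C\eps$ there. Each cell is used
in this way on an area of at most $2\eps^2$. Squaring and summing gives
\eqref{eq:ppor}.

The inclusions do not touch $\Sigma$, so $q=\pe-\peff$ is smooth in $\Om_1$ up to
$\Sigma$ by (A2). From $Dq=\Lap e$ and $D\cdot e=0$ we get $\Lap q=0$. Given
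$\varphi\in H^{1/2}(\Sigma)$, choose by (A3) a function $\Phi\in H^2(\Om_1)$ that
vanishes near $\{x_2=h\}$, with $\Phi=0$ and $\p_2\Phi=|N|^{-2}\varphi$ on
$\Sigma$. Then $\p_N\Phi=\varphi$ on $\Sigma$. Green's formula and \eqref{eq:half}
give
\[
 \Bigl|\int_\Sigma q\varphi\ud x_1\Bigr|=\Bigl|\int_{\Om_1}q\,\Lap\Phi\ud x\Bigr|
 \le C\eps^{1/2}\nx{\varphi}{H^{1/2}(\Sigma)} ,
\]
which is \eqref{eq:ptrace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Let $\xi(x_1,y_1)=\hb(x_1,y_1,+0)$. On $\Sigma$ we have
$\ue-\ueff=U-\eps\xi_\eps$, and $\nx{U}{L^2(\Sigma)}\le C\eps^2$. By the definition
of $\Cbl$, the function $\xi$ has mean zero in $y_1$. Its primitive
$\Xi=\int_0^{y_1}\xi(x_1,t)\ud t$ is therefore smooth and periodic, and
\[
 \xi_\eps=\eps\frac{\mathrm d}{\mathrm dx_1}\Xi_\eps-\eps(\p_{x_1}\Xi)_\eps .
\]
So $\xi_\eps$ is $O(\eps)$ in $H^{-1}(\Sigma)$ and $O(1)$ in $L^2(\Sigma)$. It
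follows that $\xi_\eps\rightharpoonup0$ in $L^2(\Sigma)$ and, by interpolation,
that $\nx{\xi_\eps}{H^{-1/2}(\Sigma)}\le C\eps^{1/2}$.
\end{proof}

\begin{rem}
The exponent $3/2$ in Theorem~\ref{thm:sigma} is optimal unless $\xi\equiv0$.
Indeed,
\[
 \nx{\xi_\eps}{L^2(\Sigma)}^2
 \le\nx{\xi_\eps}{H^{1/2}(\Sigma)}\nx{\xi_\eps}{H^{-1/2}(\Sigma)}
 \le C\eps^{-1/2}\nx{\xi_\eps}{H^{-1/2}(\Sigma)},
\]
and the left-hand side tends to $\iint|\xi|^2$. In particular, the exponent $9/5$,
which appears in a lemma of \cite[Section~4.3]{Dob} but not in its theorem,
cannot hold unless $\xi\equiv0$.
\end{rem}

\appendix

\section{Standard Tools}\label{app:tools}

Below, $B$ is a bounded connected Lipschitz domain in the plane or in a flat
cylinder or torus.
\begin{description}
\item[(A1) Pressure] (\cite[Sections~III.3 and~III.5]{Gal}). With $\mu_B$ as in
\eqref{eq:mu}, every $q\in L^2(B)$ satisfies the Ne\v{c}as inequality
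$\inf_{c\in\R}\nx{q-c}{L^2(B)}\le C_B\,\mu_B(q)$. The constant is invariant under
translations and dilations of $B$. A bounded functional on $H^1_0(B)^2$ that
vanishes on solenoidal fields has the form $\phi\mapsto\int_Bq\dv\phi$, with
$q\in L^2(B)$ unique up to a constant.

\item[(A2) Regularity] (\cite[Sections~IV.4 and~IV.5]{Gal}). Let
$(u,p)\in H^1(B)^2\times L^2(B)$ solve $-\Delta u+\nabla p=f$, $\dv u=0$, with $f$
smooth. Suppose that $u$ has smooth boundary values on a smooth, possibly empty,
open part $\Gamma$ of $\p B$. Then $u$ and $p$ are smooth on $B\cup\Gamma$. If
$u=0$ on $\Gamma$ and $\overline{B'}\subset B\cup\Gamma$, then
\[
 \nx{u}{H^{m+2}(B')}\le C_m\bigl(\nx{u}{H^1(B)}+\nx{f}{H^m(B)}\bigr).
\]
The maps $\psi$ and $y\mapsto F(x_1)y$ turn our systems into this one. As $x_1$
ranges over the compact set $\T$, the constants are uniform.

\item[(A3) Interpolation and traces] (\cite[Chapter~1]{LM}). For
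$0\le\vartheta\le1$ and $m\ge0$ we have
$\nx{\varphi}{H^{\vartheta m}}\le
C\nx{\varphi}{L^2}^{1-\vartheta}\nx{\varphi}{H^m}^{\vartheta}$
on $B$, on $\T\times B$ and on $\Sigma$; on $\Sigma$ also for $m<0$. Applied to
Fourier coefficients on $\T$, this gives for $m\in\N$
\begin{equation}\label{eq:mixed}
 \nx{\varphi}{H^m(\T\times B)}\le
 C\bigl(\nx{\varphi}{H^m(\T;L^2(B))}+\nx{\varphi}{L^2(\T;H^m(B))}\bigr).
\end{equation}
For $\varphi\in H^{1/2}(\Sigma)$ there is a function $\Phi$, vanishing near
$\{x_2=h\}$, with $\Phi=0$ and $\p_2\Phi=\varphi$ on $\Sigma$ and
$\nx{\Phi}{H^2(\Om_1)}\le C\nx{\varphi}{H^{1/2}(\Sigma)}$.
\end{description}

\section{The Auxiliary Problems}

We write $s$ for the parameter $x_1\in\T$. All constants are independent of $s$.

\subsection{Boundary Layer Functions}

\begin{prop}\label{prop:bl}
Problem \eqref{eq:bl} has a unique variational solution with $\omega\to0$ as
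$y_2\to-\infty$. The functions $\Cbl$ and $\Cblo$ are smooth, $\Cbl\cdot N=0$, and
\eqref{eq:decay} holds.
\end{prop}

\begin{proof}
Put $Z_k=Z\cap\{k<y_2<k+1\}$ for $k\in\Z$. These sets are translates of two fixed
domains.

\emph{Existence.} Let $V$ be the space of solenoidal $H^1_{\mathrm{loc}}$ fields $z$
on the cylinder that vanish on the inclusions and have $\nabla z\in L^2$. By the
Poincar\'e inequality, it is a Hilbert space with norm $\nx{\nabla z}{L^2}$. Let
$\sigma(s)=\p_Nu^0(s,0)$. The variational form of \eqref{eq:bl} asks for
$\beta=Fz$ with $z\in V$ and
\[
 \int_ZD_y(Fz):D_y(Fz')\ud y=-\int_S\sigma\cdot Fz'\ud y_1\qquad\forall z'\in V .
\]
The space does not depend on $s$, the form is uniformly coercive, and both sides
depend smoothly on $s$. By the Lax-Milgram lemma and the smoothness of operator
inversion, there is a unique solution, and $s\mapsto z(s)$ is smooth with values
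in $V$. In particular, $\Cbl$ is smooth. Applying (A1) on the sets
$Z\cap\{|y_2|<k\}$ gives a pressure $\omega(s,\cdot)$, unique up to a constant,
such that
\begin{equation}\label{eq:blweak}
 \int_Z\bigl(D_y\beta:D_y\phi-\omega\,D_y\cdot\phi\bigr)\ud y
 =-\int_S\sigma\cdot\phi\ud y_1
\end{equation}
for all $\phi\in H^1_0(Z)^2$ with bounded support.

\emph{Horizontal means.} A bar denotes the mean in $y_1$. Incompressibility shows
that $N\cdot\bar\beta$ is independent of $y_2\in\R$. By the Poincar\'e inequality
it is square integrable on $(-\infty,0)$, so it is zero. For $y_2>0$, the averaged
momentum equation is $|N|^2\bar\beta''=N\bar\omega'$. Its scalar product with $N$
gives $\bar\omega'=0$. Then $\bar\beta''=0$, and $\bar\beta'=0$ because
$\nabla_y\beta\in L^2$. Thus $\bar\omega$ is constant and $\bar\beta=\Cbl$ for
$y_2>0$. In particular, $N\cdot\Cbl=0$, and $N\cdot\hb$ has mean zero on every
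horizontal line.

Let $E_k=\nx{\nabla_y\beta}{L^2(Z_k)}^2$. In each $Z_k$, the field $\hb$ either
vanishes on an inclusion or has mean zero. The Poincar\'e inequality, and (A1)
applied to \eqref{eq:blweak}, give numbers $c_k$ with
\begin{equation}\label{eq:cellbound}
 \nx{\hb}{L^2(Z_k)}^2+\nx{\omega-c_k}{L^2(Z_k)}^2\le CE_k .
\end{equation}

\emph{Decay of the energy.} Let $k<l$ be both nonnegative or both negative. Let
$\zeta(y_2)$ be the piecewise linear function that equals $1$ on $[k+1,l]$ and
vanishes outside $(k,l+1)$. Testing \eqref{eq:blweak} with $\zeta\hb$, which
vanishes on $S$, we get
\[
 \int_Z\zeta|D_y\beta|^2\ud y
 =-\int_{Z_k\cup Z_l}\zeta'\,\bigl((N\cdot D_y)\beta-\omega N\bigr)\cdot\hb\ud y .
\]
Since $N\cdot\hb$ has horizontal mean zero, we may replace $\omega$ by
$\omega-c_k$ in $Z_k$ and by $\omega-c_l$ in $Z_l$. Then \eqref{eq:cellbound} gives
$\sum_{k<i<l}E_i\le C(E_k+E_l)$. For $k\ge0$, let $l\to\infty$. The tails
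$T_k=\sum_{i\ge k}E_i$ satisfy $T_{k+1}\le C(T_k-T_{k+1})$, so they decay
geometrically. Letting $k\to-\infty$ treats the lower half in the same way. Thus,
for some $\gamma>0$,
\begin{equation}\label{eq:L2decay}
 \nx{\hb}{L^2(Z_k)}\le Ce^{-4\gamma|k|}\qquad(k\in\Z).
\end{equation}

\emph{Derivatives.} Let $b=\p_2u^0(s,0)$. Since $u^0$ is solenoidal and vanishes on
$\Sigma$, we have $N\cdot b=0$ and $\sigma=|N|^2b$. Hence the shear flow
$H(y_2)y_2b$, with zero pressure, satisfies the equations and the boundary and
jump conditions in \eqref{eq:bl}. So $(\beta-H(y_2)y_2b,\omega)$ solves the
homogeneous Stokes system in all of $Z$. By (A2) and \eqref{eq:cellbound},
$\nx{\hb}{H^m(Z_k)}\le C_m(1+|k|)$ for every $m$. The smoothness of
$s\mapsto z(s)$ and the Poincar\'e inequality give
$\nx{\p_s^m\hb}{L^2(Z_k)}\le C_m$. By \eqref{eq:mixed}, we therefore have
$\nx{\hb}{H^m(\T\times Z_k)}\le C_m(1+|k|)$ for every $m$. Interpolation with
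\eqref{eq:L2decay} yields
\[
 \nx{\hb}{H^m(\T\times Z_k)}
 \le C_m\nx{\hb}{L^2(\T\times Z_k)}^{1/2}\nx{\hb}{H^{2m}(\T\times Z_k)}^{1/2}
 \le C_me^{-\gamma|k|}.
\]
The Sobolev embedding gives \eqref{eq:decay} for $\hb$.

\emph{The pressure.} By (A2), $\omega$ is smooth in $y$ across $S$. Off $S$ we have
$\nabla_y\omega=F^T\Lap_y\hb$, so all $(s,y)$-derivatives of $\nabla_y\omega$ are
$O(e^{-\gamma|y_2|})$. The line $\{y_1=0\}$ lies in $Z$, and each point of $Z_k$ is
joined to it within $Z_k$ by a path of bounded length. Integrating
$\nabla_y\omega$ along these paths shows that $\omega$ has limits as
$y_2\to\pm\infty$. We normalize the lower limit to be zero. The same integrals show
that the upper limit is smooth in $s$, and that both limits are approached at the
rate $e^{-\gamma|y_2|}$, together with all derivatives. The upper limit equals
$\Cblo$, because $\bar\omega$ is constant for $y_2>0$.
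\end{proof}

\subsection{The Cell Problem}

\begin{prop}\label{prop:cell}
Problem \eqref{eq:cell} has a unique solution, which is smooth on
$\T\times\overline{Y^*}$. The matrix $A$ is smooth, symmetric and positive definite.
\end{prop}

\begin{proof}
Solve for $F^{-1}w^j$ in the fixed space of periodic solenoidal $H^1$ fields that
vanish on $Y_S$. As above, there is a unique solution, it depends smoothly on $s$
with values in $H^1$, and (A1) provides $\pi^j$. By (A2), $w^j$ is bounded in every
$H^m(Y^*)$, so it is jointly smooth by \eqref{eq:mixed}. The same holds for
$\pi^j$, since $\nabla_y\pi^j=F^T(e_j+\Lap_yw^j)$ and $\pi^j$ has mean zero.

Testing gives $A_{ji}=\int_{Y^*}D_yw^i:D_yw^j\ud y$, so $A$ is symmetric and
nonnegative. If $Aa\cdot a=0$, then $\sum_ja_jw^j=0$, and therefore
$\nabla_y\sum_ja_j\pi^j=F^Ta$. Integrating along two adjacent sides of $Y$ and
using periodicity, we find $a=0$.
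\end{proof}

\end{document}
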